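\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=1pt,parsep=0pt,topsep=3pt}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\procName}[1]{\mbox{\normalfont\texttt{#1}}}
\newcommand{\parent}{\procName{parent}}
\newcommand{\rank}{\procName{rank}}
\newcommand{\owner}{\procName{owner}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}}

\title{A Short Proof of Work-Efficient Parallel Incremental Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When edges and connectivity queries arrive in large batches, how much
coordination does a parallel union-find structure need to be as efficient as a
sequential one? Simsiri, Tangwongsan, Tirthapura, and Wu matched the sequential
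inverse-Ackermann work bound by reproducing sequential path compression in
parallel. We give a shorter proof of their theorem. One six-line procedure
serves both updates and queries: it collects the ancestors of the batch's
vertices, computes connected components once, and turns each component into a
star. The proof gives $O(\log n)$ depth per batch, and it bounds the work
directly, without using Tarjan's theorem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Incremental connectivity is the problem of deciding whether two vertices are
connected in a graph that keeps gaining edges. Sequentially, union-find handles
$m$ edges and $q$ queries on $n$ vertices in $O((m+q)\alpha(m+q,n))$
time~\cite{T75}. Simsiri, Tangwongsan, Tirthapura, and Wu~\cite{STTW16} showed
that the same work suffices when operations come in batches, each processed in
small parallel depth.

The obstacle is that simultaneous finds may share long paths, and a shared path
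should be paid for only once. Simsiri et al.\ merge finds that meet and record
their trails. They index the trails with a hashing-based ``response
distributor'' and send the answers back by a reverse breadth-first search. A
dependency graph then shows that the outcome equals that of some serial
execution, to which Tarjan's theorem applies. Unions are handled separately, by
a static connectivity algorithm and a divide-and-conquer schedule of links.

Our observation is that old parent pointers and new edges can be treated alike.
Once the vertices on the find paths have been listed, the static connectivity
call, which an update makes anyway, settles the finds and the unions together.

\myparagraph{Model:} We use the setting of~\cite{STTW16}. The graph starts with
$n\ge2$ vertices and no edges. A \emph{minibatch} $B$ is a set of vertex pairs,
so $|B|\le n^2$. The operation $\procName{Bulk-Update}(B)$ inserts these pairs
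as edges, and $\procName{Bulk-Query}(B)$ reports which of them are connected.
Operations run one after another, each as a parallel computation.

\myparagraph{Contributions:} We reprove the main theorem of~\cite{STTW16},
stated below as Theorem~\ref{thm:main}.
\begin{description}[leftmargin=0pt,itemsep=2pt]
\item[---]\emph{One Procedure of Logarithmic Depth.} The data structure in
Section~\ref{sec:algo} needs no trails, response distributor, reverse search,
or schedule of links. Its depth is $O(\log n)$. This is the bound stated in the
theorem of~\cite{STTW16}, although the argument there establishes only a
polylogarithmic one ($O(\log^3 n)$ for the first phase of the finds).

\item[---]\emph{A Direct Work Bound.} Section~\ref{sec:work} counts the visited
vertices from first principles, replacing both the serialization argument and
the appeal to Tarjan's theorem. The same count gives linear work for very large
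minibatches, which answers the first question in the conclusion
of~\cite{STTW16}.
\end{description}
We import only prefix computations and static connectivity, both of which are
also preliminaries in~\cite{STTW16}.

\section{Related Work}
\label{sec:related}

The closest work is~\cite{STTW16}, and we know of no other proof of its
theorem; later papers such as~\cite{ABT20,FHNA23} reuse its construction. We
keep two of its ideas: stopping a find that reaches a visited vertex, and using
static connectivity to decide which trees merge. Jayanti and Tarjan~\cite{JT20}
analyze union-find in the harder asynchronous model, where their work bound has
an extra term that grows logarithmically with the number of processes.

Extracting the relevant part of a forest, adding the new edges, and running a
static algorithm on the result is also how Anderson, Blelloch, and
Tangwongsan~\cite{ABT20} maintain minimum spanning forests. They use
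rake-compress trees and spend $O(b\log(1+n/b))$ work on $b$ edges. We apply this
pattern to the union-find forest itself.

The counting in Section~\ref{sec:work} adapts the classical analysis of Tarjan
and of Tarjan and van Leeuwen~\cite{T75,TvL84}, and we claim no novelty for the
technique. In particular, our ``checkpoints'' closely resemble the thresholds
in the potential function of Huang, Lambert, Nie, and
Peng~\cite[Section~6]{HLNP23}.

\section{Preliminaries and Notation}
\label{sec:prelim}

We use the work-depth model on a CRCW PRAM. Threads run in lockstep, and an
arbitrary writer wins a concurrent write. \emph{Work} counts the operations
executed, and \emph{depth} measures the longest chain of dependent operations.
On an array of length $s$, prefix sums, filtering, and finding and broadcasting
the maximum of each segment take $O(s)$ work and $O(\log s)$
depth~\cite{JaJa92}. Logarithms are base $2$.

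Ackermann's function and its inverse are given by
\begin{gather*}
A_0(j)=j+1,\qquad A_{i}(0)=A_{i-1}(1),\qquad
A_{i}(j+1)=A_{i-1}(A_{i}(j))\qquad(i\ge1,\ j\ge0),\\
\alpha(M,n)=\min\{\,i\ge1 : A_i(\lceil M/n\rceil)>\log n\,\}.
\end{gather*}
Each $A_i$ is increasing. The customary variants of this definition change
$\alpha$ by at most an additive constant.

\myparagraph{Parallel Connectivity:} We use the static primitive with the
interface assumed in~\cite{STTW16}.

\begin{theorem}[Static Connectivity~\cite{Gazit91,HZ96}]
\label{thm:cc}
There is a randomized algorithm \procName{CC} that, given a graph with $s$
vertices and edges in total, lists the vertices grouped by connected component.
It uses $O(s)$ space and never errs. With probability at least $1-1/s$, it
finishes within $O(s)$ work and $O(\log s)$ depth.
\end{theorem}

The input and output formats are immaterial: integer sorting~\cite{RR89}
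converts edge arrays to adjacency lists, and component labels to groups, within
the same bounds.

We restart \procName{CC} whenever it exceeds these bounds, so its expected work
is $O(s)$. For $s\ge2$, the first $\lceil c\log n/\log s\rceil$ attempts all
fail with probability at most $n^{-c}$. Hence, for $s=O(n^2)$, its depth is
$O(\log n)$ both in expectation and with high probability in $n$.

\section{Bulk-Parallel Data Structure}
\label{sec:algo}

This section and the next prove the following theorem.

\begin{theorem}[{\cite[Section~5]{STTW16}}]
\label{thm:main}
Incremental connectivity on $n$ vertices can be maintained so that:
\begin{enumerate}[label=(\arabic*)]
\item The data structure occupies $O(n)$ words.
\item Every \procName{Bulk-Update} and every \procName{Bulk-Query} has
$O(\log n)$ depth.
\item Any sequence of minibatches containing $m$ edges and $q$ queries in all
takes $O((m+q)\alpha(m+q,n))$ work.
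\end{enumerate}
\end{theorem}

Like the original, our structure is randomized through \procName{CC}. Its
answers are always correct, the work bound holds in expectation, and the depth
bound holds in expectation and with high probability. Also as in the original,
an operation may use $O(|B|)$ temporary words alongside its input $B$, and the
one-time initialization of the arrays is not charged to the operations.

\myparagraph{Union-Find Forest:} We store a rooted forest in an array \parent,
with $\parent[v]=v$ at roots, along with arrays \rank{} and \owner. Initially
each vertex is a root of rank $0$ with no owner. A vertex counts as one of its
own ancestors.

\myparagraph{Operations:} Let $S$ be the sequence of the $2|B|$ endpoints of the
pairs in $B$. Both operations call Algorithm~\ref{algo:flatten}.
\begin{itemize}
\item $\procName{Bulk-Update}(B)$ calls $\procName{Flatten}(S,B)$.
\item $\procName{Bulk-Query}(B)$ calls $\procName{Flatten}(S,\emptyset)$, and
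then answers each $(u,v)\in B$ by testing whether $\parent[u]=\parent[v]$.
\end{itemize}

\begin{algorithm}[ht]
\caption{$\procName{Flatten}(S,E)$}
\label{algo:flatten}
$W\gets$ the set of all ancestors of vertices in $S$\;
$H\gets$ the graph on $W$ with edge set
  $E\cup\{\{v,\parent[v]\} : v\in W \text{ is not a root}\}$\;
\ForEach(in parallel){component $C\in\procName{CC}(H)$}{
  $z\gets$ a vertex of maximum rank in $C$\;
  \lIf{another vertex of $C$ has the same rank}{$\rank[z]\gets\rank[z]+1$}
  $\parent[v]\gets z$ for all $v\in C$, in parallel\;
}
\end{algorithm}

\subsection{Correctness}

\begin{lemma}[Invariants]
\label{lem:inv}
After every call to \procName{Flatten}:
\begin{enumerate}[label=(\alph*)]
\item The vertex sets of the trees are the connected components of the current
graph.
\item Every nonroot $v$ has $\rank[v]<\rank[\parent[v]]$.
\item A tree whose root has rank $r$ has at least $2^r$ vertices.
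\item The sum of all ranks is at most the number of nonroots.
\end{enumerate}
Moreover, a nonroot $v$ stays a nonroot, its rank never changes, and
$\rank[\parent[v]]$ never decreases.
\end{lemma}

\begin{proof}
The invariants hold initially; suppose they hold before a call. Since $W$ is
closed under taking parents, a tree that meets $W$ does so in a subtree
containing its root. Each component $C$ of $H$ is therefore the union of these
subtrees over one maximal group of trees joined together by $E$. By~(b), the
vertices of maximum rank in $C$, including $z$, are roots.

Line~6 hangs all of $C$ from $z$, while vertices outside $W$ keep their parents.
So the group becomes one tree, proving~(a). After Line~5, $z$ outranks every
other vertex of $C$. As $C$ contains the old parent of each of its vertices,
this gives~(b) and the last sentence of the lemma. Finally, $\rank[z]$ rises
from $r$ to $r+1$ only when a second root of rank $r$ becomes a nonroot and its
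tree merges with that of $z$. This preserves~(c) and~(d).
\end{proof}

After a call, each vertex of $S$ points to its root, so queries are answered
correctly by~(a). By~(b) and~(c), all ranks and all tree heights are at most
$\log n$.

\subsection{Processing a Minibatch in Parallel}

\begin{lemma}[Cost of One Operation]
\label{lem:cost}
An operation on a minibatch $B$ takes $O(|B|+|W|)$ expected work and temporary
space. Its depth is $O(\log n)$, in expectation and with high probability.
\end{lemma}

\begin{proof}
To compute $W$, start one thread at each entry of $S$. A thread at $v$ tries to
\emph{claim} $v$: if $\owner[v]$ is empty, it writes its own index there and
reads the cell back to see whether it won. If it won, it moves to $\parent[v]$
and repeats. In every other case it halts. (A thread that claims a root tries
that root again and halts.)

Since the threads run in lockstep, every vertex that is tried is claimed exactly
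once. All of $S$ is tried, and so is the parent of each claimed vertex. Hence
the claimed vertices are exactly $W$. There are $|W|$ successful tries and one
failed try per thread, and no thread makes more than $\log n+2$ tries.

Each thread counts its claims, and a prefix sum over the counts assigns it a
segment of an array of length $|W|$. The thread then retraces its path, copies
its vertices into that segment, and clears their \owner{} cells. This completes
Line~1 in $O(|B|+|W|)$ work and $O(\log n)$ depth.

Number the vertices of $H$ by their positions in this array. Line~2 is a map and
a filter, and $H$ has size $O(|B|+|W|)$. Line~3 is one call to \procName{CC}.
Lines~4--6 need only the two largest ranks in each component, which are found by
two segmented maxima.
\end{proof}

\section{Work Efficiency}
\label{sec:work}

It remains to bound the total size of the sets $W$. Fix any execution, and write
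\[
M=m+q,\qquad d=\lceil M/n\rceil,\qquad \alpha=\alpha(M,n).
\]
By the definition of $\alpha$, every rank is less than $A_\alpha(d)$. This
section shows:

\begin{lemma}[Visited Vertices]
\label{lem:total}
The sum of $|W|$ over all operations is at most $(5\alpha+7)M$.
\end{lemma}

\myparagraph{Overview:} We give each nonroot a short list of numbers called
checkpoints. Whenever a path is flattened, all but $\alpha+2$ of its vertices
see their parent's rank reach a new checkpoint. Those $\alpha+2$ are charged to
the path and the rest to checkpoints. Overlap between paths is harmless, because
a vertex appears in $W$ only once.

\subsection{Levels and Checkpoints}

For ranks $r$ and $R$, define the \emph{checkpoints} of $r$ and the \emph{level}
of $r$ relative to $R$ by
\[
K(r)=\{A_i(j) : 0\le i\le\alpha,\ 0\le j<r+d\},\qquad
\ell_R(r)=\min\{\,i\ge0 : A_i(r+d)>R\,\}.
\]
The level lies in $\{0,\dots,\alpha\}$ and is nonincreasing in $r$.

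\begin{lemma}
\label{lem:level}
For ranks $r<s<R$, either $K(r)$ meets the interval $(s,R]$, or
$\ell_R(s)<\ell_R(r)$.
\end{lemma}

\begin{proof}
Let $i=\ell_R(r)$. If $i=0$, then $R\le r+d$, so $R=A_0(R-1)\in K(r)$.
Otherwise,
\[
A_i(0)=A_{i-1}(1)\le A_{i-1}(r+d)\le R<A_i(r+d),
\]
so some $j<r+d$ satisfies $A_i(j)\le R<A_i(j+1)$. If $A_i(j)>s$, then $A_i(j)$
is a checkpoint in $(s,R]$. If not, then
$A_{i-1}(s+d)\ge A_{i-1}(A_i(j))=A_i(j+1)>R$, so $\ell_R(s)<i$.
\end{proof}

\subsection{Total Work}

\begin{proof}[Proof of Lemma~\ref{lem:total}]
Say that a nonroot $v$ \emph{advances} in an operation if $\rank[\parent[v]]$
goes from below $c$ to at least $c$ for some $c\in K(\rank[v])$. By the last
sentence of Lemma~\ref{lem:inv}, $v$ advances at most $(\alpha+1)(\rank[v]+d)$
times. Let $N$ be the final number of nonroots. Then $N\le\min\{m,n\}$ by
invariant~(a). By invariant~(d), the total number of advances is at most
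\[
(\alpha+1)(N+Nd)\le(\alpha+1)(2N+NM/n)\le3(\alpha+1)M.
\]

Now consider one operation. Let $v_0,\dots,v_k$ be the path from a vertex of $S$
to its root at the start of the operation, with ranks $r_0<\dots<r_k=R$.
Afterwards, every $v_t$ has a parent of rank at least $R$. For $t\le k-2$, apply
Lemma~\ref{lem:level} to $r_t<r_{t+1}<R$. It shows that either $v_t$ advances or
$\ell_R(r_{t+1})<\ell_R(r_t)$. The level drops at most $\alpha$ times along the
path, so at most $\alpha+2$ vertices of the path fail to advance.

The set $W$ is the union of $2|B|$ such paths. Thus $|W|$ is at most
$2|B|(\alpha+2)$ plus the number of vertices that advance. Summing over all
operations gives $2(\alpha+2)M+3(\alpha+1)M=(5\alpha+7)M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The structure consists of three arrays of length $n$, and it is correct by
Lemma~\ref{lem:inv}. Lemma~\ref{lem:cost} gives the depth, as well as expected
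work $O(|B|+|W|)$ for each operation, whatever happened before it. The sizes
$|B|$ sum to $M$. By Lemma~\ref{lem:total}, the sizes $|W|$ sum to $O(M\alpha)$
in every execution.
\end{proof}

\subsection{Two Refinements}

Neither of the following is needed for Theorem~\ref{thm:main}.

\myparagraph{Large Minibatches:} The count used only one property of $\alpha$,
namely that $A_\alpha(d)$ exceeds every rank. A query changes no rank, and an
update raises a rank by at most one. Suppose there are at most $cd$ update
minibatches, for a constant integer $c$. The standard facts
$A_{i+1}(j)\ge A_i(j+1)$ and $A_3(j)=2^{j+3}-3$ give $A_{c+3}(d)>cd$. We may
then replace $\alpha$ by $c+3$, so the expected work is $O(m+q)$. This covers a
constant number of update minibatches, and also any number of them with average
size $\Omega(n)$.

\myparagraph{Finds Without \procName{CC}:} Passing the parent pointers to
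\procName{CC} is only a convenience. One can point all of $W$ at its roots
deterministically, in $O(|W|)$ work and $O(\log n)$ depth. Let
$L=\lfloor\log n\rfloor+1$. If $|W|<L$, run sequential finds with path
compression from the vertices of $W$. These take $O(|W|)$ steps, since each
pointer changes at most once.

Otherwise, counting-sort $W$ by rank: tally each block of $L$ vertices
sequentially, take one prefix sum over the $O(|W|)$ counters, and let each block
place its vertices. Then, for $r=L-1,\dots,0$, set
$\parent[v]\gets\parent[\parent[v]]$ in parallel for all $v\in W$ of rank $r$.
By invariant~(b), the parent of $v$ already points to the root when $v$ is
handled. The resulting forest is that of $\procName{Flatten}(S,\emptyset)$, so
\procName{Bulk-Query} can be made deterministic with worst-case depth
$O(\log n)$.

\section{Conclusion}
\label{sec:concl}

Work-efficient incremental connectivity in logarithmic depth follows from
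listing each visited vertex once, making one static connectivity call, and
counting checkpoints. Two questions remain. (1)~Some static connectivity
algorithm is unavoidable, since a single minibatch can hold an entire graph. Is
there a much simpler one of logarithmic depth if inverse-Ackermann overhead in
work is allowed? (2)~Can \procName{Bulk-Update}, on an unsorted array of edges,
be made deterministic within the same bounds?

\begin{thebibliography}{99}
\small
\bibitem{ABT20} D.~Anderson, G.~E. Blelloch, and K.~Tangwongsan.
Work-efficient batch-incremental minimum spanning trees with applications to the
sliding window model. arXiv:2002.05710, 2020.

\bibitem{FHNA23} A.~Fedorov, D.~Hashemi, G.~Nadiradze, and D.~Alistarh.
Provably-efficient and internally-deterministic parallel union-find.
arXiv:2304.09331, 2023.

\bibitem{Gazit91} H.~Gazit. An optimal randomized parallel algorithm for finding
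connected components in a graph. \emph{SIAM J. Comput.}, 20(6), 1991.

\bibitem{HZ96} S.~Halperin and U.~Zwick. An optimal randomised logarithmic time
connectivity algorithm for the EREW PRAM. \emph{J. Comput. Syst. Sci.}, 53(3),
1996.

\bibitem{HLNP23} Z.~Huang, C.~Lambert, Z.~Nie, and R.~Peng. Simpler analyses of
union-find. arXiv:2308.09021, 2023.

\bibitem{JaJa92} J.~J\'aJ\'a. \emph{An Introduction to Parallel Algorithms}.
Addison-Wesley, 1992.

\bibitem{JT20} S.~V. Jayanti and R.~E. Tarjan. Concurrent disjoint set union.
arXiv:2003.01203, 2020.

\bibitem{RR89} S.~Rajasekaran and J.~H. Reif. Optimal and sublogarithmic time
randomized parallel sorting algorithms. \emph{SIAM J. Comput.}, 18(3), 1989.

\bibitem{STTW16} N.~Simsiri, K.~Tangwongsan, S.~Tirthapura, and K.-L. Wu.
Work-efficient parallel and incremental graph connectivity. arXiv:1602.05232,
2016 (the version discussed here). Journal version: Work-efficient parallel
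union-find, \emph{Concurrency and Computation: Practice and Experience}, 2018.

\bibitem{T75} R.~E. Tarjan. Efficiency of a good but not linear set union
algorithm. \emph{J. ACM}, 22(2), 1975.

\bibitem{TvL84} R.~E. Tarjan and J.~van Leeuwen. Worst-case analysis of set
union algorithms. \emph{J. ACM}, 31(2), 1984.
\end{thebibliography}

\end{document}
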